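# A Holographic Fermi Surface with z = 3/2 in Five-Dimensional Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents $z=3/2$, $\theta=1$ have been proposed for the holographic dual of a Fermi surface, but the known embedding of that geometry needs a hand-built action with a divergent coupling. We realize these exponents in minimal gauged supergravity, and hence in type IIB string theory. The dual is $\mathcal N=4$ super Yang–Mills on $\mathbb R^{1,2}\times S^1$ in a helical magnetic field, and the circle becomes the Fermi surface. We prove that the zero temperature solution exists with an exactly flat boundary metric. It has the patch scaling of a non-Fermi liquid, and its density obeys Luttinger's theorem. The entanglement entropy of every bounded smooth region violates the area law logarithmically, with a coefficient that we compute. The solution has a null singularity, which is cloaked at any low temperature by a regular black hole with entropy of order $T^{2/3}$.

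## 1 Introduction

A Fermi surface can be detected by entanglement. For $N_f$ species of free fermions in two spatial dimensions, a large region $A$ of size $L$ has entropy given by the Widom formula [1]. For a circular Fermi surface it reads

$$S_A\simeq\frac{N_f k_F}{6\pi}\,|\partial A|\log L .\tag{1.1}$$

In holography this entropy is the area of a bulk surface divided by $4G$ [2]. Ogawa, Takayanagi and Ugajin found the four-dimensional geometries that produce the logarithm [3]. They have hyperscaling violation exponent $\theta=1$, and the null energy condition restricts their dynamical exponent to $z\ge3/2$ [3, 4].

Shaghoulian showed that only one of them has finite tidal forces in the IR [5]:

$$ds^2=-r^4dt^2+\frac{dr^2}{r^4}+r^2(dx^2+dy^2),\qquad z=\tfrac32 .\tag{1.2}$$

The same exponents appear in the theory of a Fermi surface coupled to a gapless boson [6], and he proposed (1.2) as a model of such a state. He embedded it in Einstein–Maxwell–dilaton theory by solving for the coupling functions. He left open the problem of finding an action with a consistent IR truncation and black holes with specific heat $T^{2/3}$.

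Lei and Ross later extended (1.2) smoothly through $r=0$ [7]. However, Copsey and Mann showed that in this class of theories it requires a gauge kinetic function that diverges at a finite value of the dilaton [8]. The standard string embedding of $\theta=1$ has $z=3$ [9], and we know of none with $z=3/2$. The four-dimensional models also scale toward the origin of momentum space, so they lack the patch structure of a Fermi surface [10].

In this paper we solve the embedding problem by making the Fermi surface a dimension of the bulk. We work in minimal five-dimensional gauged supergravity,

$$R_{\mu\nu}=-4g_{\mu\nu}+2F_{\mu\lambda}F_\nu{}^{\lambda}-\tfrac13g_{\mu\nu}F^2,\qquad d{*F}+\kappa F\wedge F=0,\qquad \kappa=\tfrac{2}{\sqrt3}.\tag{1.3}$$

Every solution of (1.3) lifts to type IIB supergravity on any Sasaki–Einstein five-manifold [11]. Unit R-charge couples to $\sqrt3A$, and the R-symmetry anomaly is $\mathrm{Tr}\,R^3=4\pi/9G$. For $\mathcal N=4$ super Yang–Mills, $1/G=2N_c^2/\pi$. We impose the boundary data

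$$ds^2_\partial=-dt^2+dx^2+dy^2+r_0^2d\varphi^2,\qquad \sqrt3A=\mu\,dt+b(\cos\varphi\,dx+\sin\varphi\,dy),\tag{1.4}$$

with $\varphi\sim\varphi+2\pi$. At long distances this is a translation invariant system in 2+1 dimensions. Let $n$ be its R-charge per unit area.

**We will show the following for every sufficiently large $br_0$ and every $n$ in an interval around zero.**

1. There is a zero temperature, asymptotically AdS$_5$ solution with boundary data (1.4) for some $\mu$, and with density $n$. In the IR it has the patch scaling of [6], with $z=3/2$.

2. In the IR the helical component of $\sqrt3A$ tends to a constant $k_F$, which obeys Luttinger's theorem:
$$n=\mathrm{Tr}\,R^3\;\frac{\pi k_F^2-\pi b^2}{(2\pi)^2}.\tag{1.5}$$

3. Let $A$ be the dilation by $L$ of any bounded planar region with $C^2$ boundary. At fixed UV cutoff, the holographic entropy of $A\times S^1$ is
$$S_A=\frac{\sqrt{10}}{12\,G}\,k_F\,|\partial A|\log L+O(L).\tag{1.6}$$
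For $\mathcal N=4$ this is (1.1) with $N_f=\sqrt{10}\,N_c^2$.

4. For every sufficiently small $T>0$ there is a regular black hole with the same flat boundary metric and the same $b$, $r_0$ and $n$. Its entropy density satisfies $c_1T^{2/3}\le s\le c_2T^{2/3}$, with $c_1,c_2>0$ independent of $T$.

The solution is not an uplift of (1.2), and unlike (1.2) it has diverging tidal forces at $T=0$.

Several ingredients are due to others. The IR asymptotics, including $s\sim T^{2/3}$, were found by Donos and Hartnoll [12]. They used a bottom-up theory with two gauge fields, built the flows numerically, and interpreted the result as an insulator along the helix axis. Our ansatz is that of Donos and Gauntlett [13], who studied unsourced helices at Chern–Simons couplings above the supergravity value. Related geometries appear in [14]. The view of a Fermi surface as an extra dimension with a chiral anomaly comes from [15], and it was derived from Landau levels in [16]. Else used it to build a holographic model obeying Luttinger's theorem, while keeping the metric four-dimensional [17]. What is new here is the identification of the helical geometry as a Fermi surface, the formula (1.6), and the existence proof in supergravity.

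Section 2 describes the geometry and derives (1.6). Section 3 treats its singularity. Section 4 constructs the solution and derives (1.5). The black holes are constructed in Appendix B.

## 2 Area Law Violation

### 2.1 AdS$_3\times\mathbb R^2$ on a helix

A uniform magnetic field drives AdS$_5$ to AdS$_3\times\mathbb R^2$ [18]. This gives a logarithm, but only for cuts across the field lines [5, 19]. The field in (1.4) points along $\hat n=(\cos\varphi,\sin\varphi)$, so it takes every direction in the plane as we go around the circle.

Free fermions suggest what to expect. For $br_0\gg1$, a Weyl fermion of unit charge and planar momentum $\vec k$ has a lowest Landau level localized where $\hat n\parallel\vec k$, with energy close to $\pm(|\vec k|-b)$. It therefore has a circular Fermi surface parametrized by $\varphi$. We use this picture only as motivation.

Define

$$\omega_1=\cos\varphi\,dx+\sin\varphi\,dy,\qquad\omega_2=-\sin\varphi\,dx+\cos\varphi\,dy .\tag{2.1}$$

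Our ansatz is

$$\begin{aligned}ds^2&=d\rho^2+\eta_{ab}e^ae^b+R_2^2\,\omega_2^2+R_3^2\,d\varphi^2,\qquad e^a=N^a dt+X^a\omega_1,\\ A&=A_t\,dt+w\,\omega_1 .\end{aligned}\tag{2.2}$$

Here $a=0,1$ and $\eta=\mathrm{diag}(-1,1)$. All coefficients depend only on $\rho$, and the boundary is at $\rho=+\infty$.

### 2.2 The patch geometry

Near $\varphi=0$ we can zoom in so that $\omega_1\to dx$ and $\omega_2\to dy-\varphi\,dx$. In this limit there is an exact solution of (1.3), verified in Section 4.2:

$$\begin{aligned}ds^2&=-r^6dt^2+\frac{dr^2}{\nu^2r^2}+r^4dx^2+4r^2(dy-\varphi\,dx)^2+\frac{d\varphi^2}{r^2},\\ F&=2\sqrt3\,d\varphi\wedge(dy-\varphi\,dx),\qquad \nu^2=\tfrac25 .\end{aligned}\tag{2.3}$$

We call this the patch geometry. It is invariant under the shear $\varphi\to\varphi+\alpha$, $y\to y+\alpha x$, and under

$$t\to\lambda^3t,\qquad x\to\lambda^2x,\qquad y\to\lambda y,\qquad\varphi\to\varphi/\lambda,\qquad r\to r/\lambda .\tag{2.4}$$

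These are the emergent rotation and the scaling of the patch theory of [6], with $x$ normal to the Fermi surface. Measuring time against $x$ gives $z=3/2$.

The exponents are forced. Suppose the radii of the $t,x,y,\varphi$ directions scale as $r^{a_0},\dots,r^{a_3}$. A magnetic field of constant strength requires $a_2+a_3=0$. The shear symmetry requires $a_2=a_1+a_3$. A magnetic field also saturates the radial null energy condition, which gives $a_0\sum_{i\ge1}a_i=\sum_{i\ge1}a_i^2$. Together these fix the ratios $3:2:1:-1$. Saturation of the same energy condition is what selects (1.2).

### 2.3 The logarithm for arbitrary regions

The solutions of Section 4 have two properties. First, $N^a$ is timelike and $X^a$ is spacelike for all $\rho$. Second, as $\rho\to-\infty$ they become orthogonal, and

$$|N|\propto e^{3\nu\rho},\quad |X|\propto e^{2\nu\rho},\quad R_2\propto e^{\nu\rho},\quad R_3\propto e^{-\nu\rho},\quad R_2R_3\to\sigma\equiv\frac{k_F}{3},\tag{2.5}$$

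with exponentially small relative corrections. We now derive (1.6) from these properties alone, working in the full geometry.

The spacetime is stationary, so we use the maximin form of the covariant prescription [20]. Cut off the bulk at a fixed $\rho_c$. On each spacelike slice that meets the cutoff at $t=0$, minimize the area over compact surfaces homologous to $A\times S^1$. Then maximize over slices. Let $\hat m$ denote the unit normal to $\partial A$.

*Upper bound.* Complete the square in $dt$, so that $ds^2=-|N|^2(dt+\dots)^2+ds^2_\perp$. The metric $ds_\perp^2$ is diagonal in $d\rho,\omega_1,\omega_2,d\varphi$. Its radius in the $\omega_1$ direction is $\tilde R_1\propto e^{2\nu\rho}$ in the IR. A surface lifted to any slice has area at most its area in $ds^2_\perp$.

Take the wall $\partial A\times S^1\times[\rho_L,\rho_c]$, closed by a cap at $e^{2\nu\rho_L}=1/L$. Its area is at most

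$$\oint_{\partial A}d\ell\int d\varphi\int_{\rho_L}^{\rho_c}d\rho\,\Big(R_2R_3|\hat m\cdot\hat n|+\tilde R_1R_3\Big)+2\pi|A|\,\tilde R_1R_2R_3\Big|_{\rho_L}.$$

The product $\tilde R_1R_3\propto e^{\nu\rho}$ is integrable in the IR, and the cap contributes $O(L^2/L)$. Since $\int d\varphi\,|\hat m\cdot\hat n|=4$,

$$4GS_A\le\frac{2\sigma}{\nu}|\partial A|\log L+O(L).\tag{2.6}$$

*Lower bound.* It suffices to use the slice $t=0$. We decompose it into two-dimensional leaves, a bulk version of the mode counting of [21]. Set $u=x\cos\varphi+y\sin\varphi$ and $v=-x\sin\varphi+y\cos\varphi$. Then $dv\wedge d\varphi=\omega_2\wedge d\varphi$, and a leaf of fixed $(v,\varphi)$ has metric $d\rho^2+|X|^2du^2$. By the coarea formula, any competing surface $\gamma_A$ obeys

$$\mathrm{Area}(\gamma_A)\ge\int dv\,d\varphi\int_{\gamma_A\cap\,\mathrm{leaf}}R_2R_3\sqrt{d\rho^2+|X|^2du^2}.\tag{2.7}$$

Define $Z$ by $d\log Z=-2\nu(R_2R_3/\sigma)\,d\rho$. By (2.5), $Ze^{2\nu\rho}$ is bounded above and below for $\rho\le\rho_c$. The weighted line element in (2.7) is therefore at least

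$$\frac{\sigma}{2\nu}\,\frac{\sqrt{dZ^2+c^2du^2}}{Z}$$

for some constant $c>0$.

On almost every leaf, $\gamma_A$ contains arcs joining in pairs the points $u_j$ where the boundary line crosses $\partial A$. Let $d_j$ be the distance from $u_j$ to the nearest other crossing. The arc starting at $u_j$ must leave the strip $|u-u_j|<d_j/2$, and these strips are disjoint. In the hyperbolic metric above, $\log\sqrt{Z^2+c^2(u-u_j)^2}$ has gradient of norm at most one. Each strip therefore contributes at least $(\sigma/2\nu)(\log d_j-C)$.

Every point of $\partial A$ has interior and exterior tangent discs of radius $c'L$, so $d_j\ge 2c'L|\hat m\cdot\hat n|$. Along $\partial A$ we have $|dv|=|\hat m\cdot\hat n|\,d\ell$. Hence

$$4GS_A\ge\frac{\sigma}{2\nu}\oint d\ell\int d\varphi\,|\hat m\cdot\hat n|\Big(\log\big(L|\hat m\cdot\hat n|\big)-C'\Big)=\frac{2\sigma}{\nu}|\partial A|\log L-O(L).\tag{2.8}$$

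The two bounds agree. With $\sigma=k_F/3$ and $\nu^2=2/5$ they give (1.6). The integral over the Fermi surface in Widom's formula has become an integral over a bulk direction.

## 3 Singularities of the Patch Geometry

### 3.1 Tidal forces

The geometry (2.3) is homogeneous, so its curvature invariants are constant. Along a radial null geodesic the affine parameter is $U\propto r^3$, and the three transverse radii scale as $U^{2/3}$, $U^{1/3}$ and $U^{-1/3}$. A radius $U^a$ produces a tidal force $a(1-a)/U^2$ in the parallel frame. Thus

$$R_{UiUi}=\frac{1}{9U^2}\,(2,\;2,\;-4).\tag{3.1}$$

The trace vanishes, as it does for (1.2), but the individual components diverge. There is a null singularity at $r=0$, carried entirely by the Weyl tensor.

### 3.2 Black branes

The singularity can be cloaked. In (2.3), multiply $g_{tt}$ and divide $g_{rr}$ by

$$h(r)=1-(r_h/r)^5 .\tag{3.2}$$

The result is again an exact solution of (1.3). Its temperature is $5\nu r_h^3/4\pi$ and its entropy density is proportional to $r_h^2$, so its specific heat is proportional to $T^{2/3}$. Comparing with $s\sim T^{(2-\theta)/z}$ gives $\theta=1$.

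The action therefore has the consistent IR truncation asked for in [5]. In Appendix B we join these branes to the AdS$_5$ boundary, which shows that the singularity is good in the sense of Gubser [22].

## 4 Supergravity Embedding

### 4.1 Flow equations and Luttinger's theorem

Dots denote $\rho$ derivatives. Choose the frame so that $\dot e^a=K^a{}_be^b$ with $K_{ab}$ symmetric. Let $H_0=K^0{}_0$, $H_1=K^1{}_1$, $H_{2,3}=\dot R_{2,3}/R_{2,3}$ and $H=\sum_iH_i$. The volume element $\mathcal V$ obeys $\dot{\mathcal V}=H\mathcal V$. Define

$$q^a=\frac{X^a}{R_2R_3},\qquad p_ae^a=\frac{R_2}{R_3}\,\omega_1,\qquad B=\frac{w}{R_2R_3},\qquad E_ae^a=\dot A_t\,dt+\dot w\,\omega_1 .$$

Products are taken with $\eta$, and $J$ exchanges the two lower components of a vector. With $\Lambda=4+\frac23(B^2+E^2)$, the field equations become (see Appendix A)

$$\begin{aligned}
\dot K_{ab}&=-HK_{ab}+\Lambda\eta_{ab}-2E_aE_b+\tfrac12(q_aq_b-p_ap_b),\\
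\dot H_2&=-HH_2+\Lambda-2B^2+\tfrac12(p^2-q^2),\\
\dot H_3&=-HH_3+\Lambda-2B^2-\tfrac12(p-q)^2,\\
\dot p&=(H_2-H_3-K)p,\qquad\qquad \dot q=(K-H_2-H_3)q,\\
\dot B&=-(H_2+H_3)B+E\cdot q,\qquad \dot E=(K-H-2\kappa BJ)E+Bq .
\end{aligned}\tag{4.1}$$

There is also the constraint

$$\mathcal C\equiv H^2-\mathrm{tr}K^2-H_2^2-H_3^2-12-2E^2+2B^2+\tfrac12(p-q)^2=0 .\tag{4.2}$$

Equations (4.1) define a polynomial flow on twelve variables, which we collect in a vector $Y$. They imply that $\mathcal V^2\mathcal C$ is constant. The constraint therefore holds automatically on the orbits we use, since they all begin with $\mathcal V\to0$.

Conversely, an orbit with $p\cdot q>0$ determines a solution. Set $R_3=(p\cdot q)^{-1/2}$, integrate $H_2$ to get $R_2$, and set $X=R_2R_3q$ and $w=R_2R_3B$. Then solve $\dot N=KN$ with $p\cdot N=0$, and $\dot A_t=E\cdot N$. The vector $N$ is timelike exactly when $p$ is spacelike.

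The electric flux is $\mathcal D=(R_2R_3)^2(E_0q_1-E_1q_0)$, and (4.1) gives

$$\dot{\mathcal D}=-2\kappa\,w\dot w,\qquad \dot w=R_2R_3\,E\cdot q .\tag{4.3}$$

The density of the gauge invariant R-current, integrated over the circle, is $n=\mathcal D(\infty)/2\sqrt3G$. Our zero temperature solutions have $\mathcal D(-\infty)=0$. With $b=\sqrt3\,w(\infty)$ and $k_F=\sqrt3\,w(-\infty)$, integrating (4.3) gives

$$n=\frac{k_F^2-b^2}{9G}.$$

This is (1.5). It is the count one expects if a fermion of charge $e$ has Fermi momentum $ek_F$.

### 4.2 Fixed points and the flows between them

The subspace $\mathcal N$ defined by $q=E=0$ and $p_0=K_{01}=0$ is invariant. On it the frame obeys the structure equations of (2.3). It contains three fixed points:

| | $B$ | $p_1$ | $(H_0,H_1,H_2,H_3)$ |
|---|---|---|---|
| $Y_P$ (patch geometry) | $\sqrt3$ | $2$ | $\nu(3,2,1,-1)$ |
| $Y_M$ (AdS$_3\times\mathbb R^2$) | $\sqrt3$ | $0$ | $\sqrt3\,(1,1,0,0)$ |
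| $Y_{UV}$ (AdS$_5$) | $0$ | $0$ | $(1,1,1,1)$ |

For $B=\sqrt3$ and $p_1=2$, the equations reduce to $(\mathcal VH_i)^{\cdot}=(6,4,2,-2)\,\mathcal V$. The brane (3.2) has $\partial_\rho=\nu r\sqrt h\,\partial_r$ and $\mathcal V=r^5\sqrt h$, up to normalization. It therefore has

$$\mathcal VH_i=\nu\big(3r^5-\tfrac12r_h^5,\;2r^5h,\;r^5h,\;-r^5h\big).$$

This solves the equations and the constraint when $\nu^2=2/5$, which verifies (2.3) and (3.2).

On $\mathcal N$, the functions $f=\log(B/\sqrt3)$ and $g=\log(p_1/2)$ obey

$$\begin{aligned}\ddot f+H\dot f&=8(e^{2f}-1),\\ \ddot g+H\dot g&=6(e^{2g}-1)-2(e^{2f}-1),\\ \dot H&=16-\tfrac43B^2-\tfrac12p^2-H^2 .\end{aligned}\tag{4.4}$$

The linearization of (4.1) at each fixed point is block triangular, with these eigenvalues:

| | at $Y_P$, in units of $\nu$ | at $Y_M$, in units of $\sqrt3$ | at $Y_{UV}$ |
|---|---|---|---|
| $q$ | $3,\ 2$ | $1,\ 1$ | $-1,\ -1$ |
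| $E$ | $\frac12(-5\pm\sqrt{161})$ | $-1\pm4/\sqrt3$ | $-3,\ -3$ |
| $B,\ H_2+H_3$ | $\frac12(-5\pm\sqrt{185})$ | $-1\pm\sqrt{19/3}$ | $-2,\ -4$ |
| others | $\frac12(-5\pm\sqrt{145}),\,0,\,-5,\,-6,\,-10$ | $-1,-1,-2,-2,-2,-4$ | $-1,-1,-4,-4,-4,-8$ |

The zero eigenvalue is the freedom to boost the frame $e^a$ by a constant. The point $Y_P$ has a five-dimensional unstable manifold $W$, and $Y_{UV}$ is a sink. The largest eigenvalue at $Y_M$ is $(\sqrt{19/3}-1)\sqrt3<1.52\sqrt3$. The construction below depends on this number being less than $2\sqrt3$.

*There is an orbit $\Gamma_1$ from $Y_P$ to $Y_M$.* Within the invariant subspace of $\mathcal N$ where $f=\dot f=0$, take the unstable branch of $Y_P$ with $g<0$. By (4.4), $\mathcal V\dot g$ decreases as long as $g<0$, so $g$ decreases forever. The equation for $H$ then keeps $\sqrt{10}\le H\le4$. Each $H_i$ obeys a damped equation with a bounded source, so the orbit exists for all $\rho$. Since $H\le4$, $\dot g$ is eventually bounded above by a negative constant. Thus $p\to0$ and $Y\to Y_M$.

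*There is an orbit $\Gamma_2$ from $Y_M$ to $Y_{UV}$.* Within $\mathcal N$, the point $Y_M$ is hyperbolic with one unstable direction, along which $p=0$ and $H_0=H_1$. On the branch with $f<0$, the same argument gives $B\to0$ and $Y\to Y_{UV}$. This is the magnetic brane found numerically in [18].

We will construct solutions that follow $\Gamma_1$, linger near $Y_M$, and then follow $\Gamma_2$.

First we need coordinates on $W$. Along $\Gamma_1$, the linearized perturbation of $q$ obeys a closed first order equation. If it vanishes, the perturbations of $E$ and $f$ obey

$$(\mathcal VE_0E_1)^{\cdot}=-4\mathcal V(E_0^2+E_1^2),\qquad(\mathcal Vf\dot f)^{\cdot}=\mathcal V(\dot f^2+16f^2).\tag{4.5}$$

A nonzero solution that decays as $\rho\to-\infty$ therefore has $E_0E_1<0$, or $f\dot f>0$, everywhere. So a tangent vector to $W$ with $q=E_0=f=0$ at one point has $q=E=f=0$ throughout. By the table, it must be tangent to $\Gamma_1$. Hence $(f,q,E_0)$ are coordinates on a section of $W$ transverse to $\Gamma_1$.

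We place this section at $\rho=0$ and write

$$f(0)=-\delta,\qquad q(0)=\xi,\qquad E_0(0)=\chi,$$

with $\delta>0$ small. The orbits with $\xi=\chi=0$ lie in $\mathcal N$. We call them reference orbits.

### 4.3 A flat boundary

Choose a norm adapted to the linearization at $Y_M$, and a small ball $\mathcal B$ around $Y_M$. We require two things in the ball of twice the radius:

- Orbits separate at a rate of at most $1.6\sqrt3$.
- The components of $K$, $H_2$, $H_3$ and $B$ are within $0.01\sqrt3$ of their values at $Y_M$.

Place the section so that $\Gamma_1$ is interior to $\mathcal B$ for $\rho\ge0$. Fix $B_1<\sqrt3$ so that $\Gamma_2$ is interior to $\mathcal B$ until it reaches $B=B_1$.

On a reference orbit, (4.4) shows that $B$ strictly decreases for $\rho\ge0$. The orbit therefore misses the stable manifold of the saddle $Y_M$. For small $\delta$ it stays in $\mathcal B$ until a time $\tau$ at which $B=B_1$. As $\delta\to0$ we have $\tau\to\infty$, and $Y(\tau)$ tends to a point of $\Gamma_2$. Set

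$$\epsilon=e^{-\sqrt3\,\tau}.$$

This is a continuous function of $\delta$. Below, the constants $C$ and $c$ are independent of $\delta$.

Now allow $|\xi|,|\chi|\le\epsilon^{1.8}$. Consider two such orbits with the same $\delta$, whose parameters differ by $d$. Gronwall's inequality gives

$$|Y-Y'|\le Cd\times\begin{cases}e^{c\rho}&\rho\le0,\\ e^{1.6\sqrt3\rho}&0\le\rho\le\tau,\\ \epsilon^{-1.6}e^{-(\rho-\tau)/2}&\rho\ge\tau .\end{cases}\tag{4.6}$$

In particular every such orbit stays within $C\epsilon^{0.2}$ of the reference orbit. This keeps it in the doubled ball until $\tau$, as the middle estimate requires, and puts it in the basin of $Y_{UV}$. All of these orbits are therefore asymptotically AdS$_5$.

The boundary metric takes the flat form (1.4) when $R_3p$ and $R_3q$ have the same limit. In that case $X/R_2$ tends to a unit vector orthogonal to $N$, and we can rescale $t$ and $(x,y)$ to reach (1.4).

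Write $K=\bar K\,\mathbb 1+\hat K$ with $\hat K$ traceless. Let $\Pi$ solve $\dot\Pi=\hat K\Pi$ with $\Pi(0)=\mathbb 1$, and let $\dagger$ denote the adjoint with respect to $\eta$. Then

$$q=e^{\int_0^\rho(\bar K-H_2-H_3)}\,\Pi\,\xi,\qquad p=e^{\int_0^\rho(H_2-H_3-\bar K)}\,(\Pi^\dagger)^{-1}p(0).$$

Flatness becomes the fixed point equation

$$\xi=\Phi(\xi)\equiv e^{2\int_0^\infty(H_2-\bar K)\,d\rho}\;\big(\Pi^\dagger\Pi\big)^{-1}\Big|_{\rho=\infty}\,p(0).\tag{4.7}$$

On a reference orbit, $\hat K$ is diagonal and

$$(H_0-H_1)^{\cdot}=-H(H_0-H_1)+\tfrac12p^2 .\tag{4.8}$$

Since $p$ decays exponentially in $\mathcal B$, and the orbit converges exponentially after $\tau$, we have $\int_0^\infty|\hat K|\le C$. So $\Pi$ and $\Pi^{-1}$ are bounded. The reference value $\Phi_0$ of $\Phi$ points along the positive 1-axis. Because $\bar K-H_2\ge0.98\sqrt3$ in $\mathcal B$, it obeys

$$|\Phi_0|\le C\epsilon^{1.9}.$$

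By (4.6), $\int_0^\infty|Y-Y'|\le Cd\,\epsilon^{-1.6}$. It follows that

$$|\Phi-\Phi_0|\le C\epsilon^{0.2}|\Phi_0|,\qquad|\Phi(\xi)-\Phi(\xi')|\le C\epsilon^{0.3}|\xi-\xi'| .$$

For small $\delta$, $\Phi$ is thus a contraction of the ball $|\xi|\le\epsilon^{1.8}$. Its fixed point depends continuously on $(\delta,\chi)$ and equals $\Phi_0+o(|\Phi_0|)$. In particular $p\cdot q>0$, so we have a solution with a flat boundary.

We next check the properties used in Section 2.3. For $\rho\ge0$, $\Pi$ is close to its bounded diagonal reference value, so $p$ and $q$ point nearly along the 1-axis and are spacelike. For $\rho\le0$ the orbit is uniformly close to $\Gamma_1$, so $p$ is spacelike there too. The ratio $\zeta=q^0/q^1$ obeys

$$\dot\zeta=(H_0-H_1)\zeta-K_{01}(1+\zeta^2).$$

On the part of $\Gamma_1$ with $\rho\le0$, $H_0-H_1$ is bounded below by a positive constant, by (4.8) and its limit $\nu$. Meanwhile $K_{01}$ is small and decays exponentially toward the IR. Integrating toward the IR, $\zeta$ therefore stays small and tends to zero exponentially. So $X$ is spacelike everywhere.

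The exponential convergence $Y\to Y_P$ now gives (2.5). It also gives $\mathcal D(-\infty)=0$.

### 4.4 Fixing the field and the density

It remains to choose $\delta$ and $\chi$. For $\rho\le\tau$ we have $\dot w/w=E\cdot q/B$, and by (4.6) its integral is $O(\epsilon^{0.4})$. For $\rho'=\rho-\tau\ge0$, the exponential convergence to $Y_{UV}$ in (4.1) gives

$$\begin{aligned}|q|&\le C|q(\tau)|\,e^{-\rho'},\qquad R_2R_3\le Cw(\tau)\,e^{2\rho'},\\ |E|&\le C\big(|E(\tau)|+|q(\tau)|\big)e^{-3\rho'/2}.\end{aligned}\tag{4.9}$$

By (4.3), $w$ therefore changes only by a factor $1+o(1)$ along the whole flow.

Now $br_0=\sqrt3\lim wR_3/R_2$. At $\rho=\tau$ we have $wR_3/R_2=B/(p\cdot q)\ge c\,\epsilon^{-1.8}$. After $\tau$ this quantity changes by a bounded factor. Hence **$br_0\to\infty$ as $\delta\to0$, uniformly in $\chi$.**

We also claim that **$n$ has the sign of $\chi$ when $\chi=\pm\epsilon^{1.8}$ and $\delta$ is small.** Take the upper sign, since the other case is the same. Let $\psi_\pm=E_0\mp E_1$. At $\rho=0$ we have $|q|/\psi_+=O(\epsilon^{0.1})$, and (4.5) gives $|\psi_-|<\psi_+$.

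In the doubled ball, $\psi_\pm$ have growth rates $\bar K-H\pm2\kappa B$, which are close to $1.31\sqrt3$ and $-3.31\sqrt3$. They mix only through $\hat K$ and are sourced by $q$, whose growth rate is below $1.05\sqrt3$. The cone

$$|\psi_-|\le\psi_+,\qquad |q|\le0.01\,\psi_+$$

is therefore preserved up to $\tau$, and $|q|/\psi_+$ decreases in it. So at $\rho=\tau$ we have $E_0\ge0\ge E_1$, and $|q|/|E|\to0$ as $\delta\to0$.

Rescale $E$ and $q$ to unit size at $\tau$, and let $\delta\to0$ along a convergent subsequence. The limits solve the linear equations on $\Gamma_2$, with no source for $E$ and with $q$ along the positive 1-axis. The $\kappa$ term immediately makes $E_0>0>E_1$, and keeps it so. In

$$\mathcal D(\infty)=\mathcal D(\tau)-2\kappa\int_\tau^\infty w\,R_2R_3\,E\cdot q\;d\rho,$$

the rescaled first term thus has a nonnegative limit, and the second term has a strictly positive limit. The bounds (4.9) justify passing to the limit inside the integral. This proves the claim.

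Finally we use the Poincaré–Miranda theorem: a continuous map on a box has a zero if each component takes opposite signs on the corresponding pair of faces. Fix a small $\delta_2$, and a target value of $br_0$ larger than all those attained at $\delta_2$. Choose $\delta_1<\delta_2$ so that all values attained at $\delta_1$ exceed the target. Consider the rectangle

$$\delta_1\le\delta\le\delta_2,\qquad-1\le\chi/\epsilon^{1.8}\le1 .\tag{4.10}$$

On its upper and lower sides, $n/b^2$ has opposite signs and is bounded away from zero. So the target $br_0$ is attained together with any sufficiently small $n/b^2$. A dilatation fixes the overall scale. This completes the proof of statements 1–3.

## 5 Conclusions

We have realized $z=3/2$, $\theta=1$ in type IIB supergravity, with a known dual field theory and no adjustable coupling. A single bulk circle accounts for the Widom integral, the Luttinger count and the patch scaling. The value $z=3/2$ follows from flux conservation, rotation invariance and a saturated null energy condition. It is the same condition that makes (1.2) special, and here it is imposed by Maxwell's stress tensor.

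Three limitations should be kept in mind. Our existence proof covers large $br_0$ and small $n$. The zero temperature geometry has a null singularity, so we have traded the regular metric of (1.2) for a regular action. We have also not shown that the solutions are stable or thermodynamically dominant. Magnetic branes can have instabilities outside minimal supergravity [23], and similar modes may condense here.

The natural next step is to compute correlators. A bulk field of R-charge $e$ and momentum $\vec k$ couples in the IR to $\vec k-ek_F\hat n$, which can vanish only on the circle $|\vec k|=|e|k_F$. This suggests that the Fermi surface is visible to gauge invariant operators at classical order.

## A Derivation of the Flow Equations

Let $e^2=R_2\omega_2$ and $e^3=R_3d\varphi$, and orient the spacetime by $d\rho\wedge e^0\wedge e^1\wedge e^2\wedge e^3$. On a surface of constant $\rho$,

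$$de^a=q^ae^3\wedge e^2,\qquad de^2=-p_a\,e^3\wedge e^a,\qquad de^3=0 .$$

These have the form $de^I=M^I{}_J\,e^3\wedge e^J$ for $I=0,1,2$, with $M$ traceless. Such a metric has Ricci tensor $\hat R^I{}_J=\frac12[M,M^\dagger]^I{}_J$ and $\hat R_{33}=-\frac14\mathrm{tr}(M+M^\dagger)^2$. Explicitly,

$$\hat R_{ab}=\tfrac12(q_aq_b-p_ap_b),\qquad\hat R_{22}=\tfrac12(p^2-q^2),\qquad\hat R_{33}=-\tfrac12(p-q)^2 .$$

The field strength and its dual are

$$\begin{aligned}F&=d\rho\wedge E_ae^a+B\,e^3\wedge e^2,\\ *F&=-B\,d\rho\wedge e^0\wedge e^1+(JE)_a\,e^a\wedge e^3\wedge e^2 .\end{aligned}$$

Let $\mathcal K=\mathrm{diag}(K,H_2,H_3)$. The tangential Ricci tensor of the spacetime is $\hat R-\dot{\mathcal K}-H\mathcal K$. Equating it to the right side of (1.3) gives the first three equations of (4.1). The $\rho\rho$ component of the Einstein tensor gives (4.2). The mixed components hold identically, because $\mathrm{tr}(M\mathcal K)=0$ and $F_{\rho\lambda}F_i{}^\lambda=0$.

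The equations for $p$, $q$ and $B$ follow from their definitions. Using $KJ+JK=(\mathrm{tr}K)J$, we find

$$d{*F}+\kappa F\wedge F=d\rho\wedge\Big(J\big[\dot E+(H-K)E-Bq\big]+2\kappa BE\Big)_a\,e^a\wedge e^3\wedge e^2 .$$

This gives the equation for $E$.

## B Black Holes in the Full Geometry

Here we prove statement 4.

*Regular horizons.* Put the horizon at $\rho=0$, and write $H_0=1/\rho+h_0$ and $q^0=\rho\,\tilde q$. In the new variables $Z$, (4.1) takes the form $\rho\dot Z=\mathcal F(\rho,Z)$ with $\mathcal F$ polynomial. At $\rho=0$, $\mathcal F$ vanishes when

$$h_0=H_1=H_2=H_3=K_{01}=p_0=E_1=0,$$

and its Jacobian there has only the eigenvalues $0,-1,-2$.

Since none of these is a positive integer, the Briot–Bouquet theorem gives a unique analytic solution for each choice of $(p_1,B,E_0,q^1,\tilde q)$ at the horizon. It depends analytically on these five data. Uniqueness implies symmetry under $(\rho,e^0)\to(-\rho,-e^0)$, so for $p\cdot q>0$ the horizon is smooth.

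Evaluated at a fixed small distance from the horizon, these solutions form a five-dimensional disc $D$. It contains a point of the brane (3.2), whose orbit tends to $Y_P$.

*Transversality.* Remove the boost freedom by working at each $\rho$ in the frame with $p_0=0$. Then $Y_P$ is hyperbolic, with five unstable directions. Suppose a tangent vector to $D$ at the brane is also tangent to the stable manifold. It defines a linearized solution that is regular at the horizon and decays at large $\rho$.

Both components of $q$ would grow, so they vanish. The identities (4.5) also hold on the brane. Their left sides integrate to zero, because the decaying modes in the table fall faster than $\mathcal V^{-1/2}$. Hence $E=f=0$. The same argument applied to $\ddot g+H\dot g=12g$ gives $g=0$. All five horizon data vanish, so $D$ is transverse to the stable manifold.

*Gluing.* We use the inclination lemma [24]. It concerns a disc that has the dimension of the unstable manifold of a hyperbolic fixed point and meets the stable manifold transversally. The lemma states that the image of such a disc after a long time $\Delta$ contains a disc that is $C^1$-close to any given compact disc in the unstable manifold.

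The compact family of initial points labelled by $(\delta,\xi,\chi)$ in Section 4 is therefore approximated in $C^1$ by points on black hole orbits, continuously in $\Delta$. For large $\Delta$, the contraction (4.7) and the strict inequalities on the sides of (4.10) persist. We obtain black holes with a flat boundary and the prescribed $br_0$ and $n/b^2$.

*Thermodynamics.* These orbits spend a time $\Delta+O(1)$ near the hyperbolic point $Y_P$, during which $\int|Y-Y_P|\,d\rho$ is bounded uniformly in $\Delta$. Up to bounded factors, $|N|$ grows in this region by $e^{3\nu\Delta}$ and $\mathcal V$ grows by $e^{5\nu\Delta}$. The other parts of the orbit range over a fixed compact family.

Near the horizon, $|N|\simeq2\pi T\rho$ and $\mathcal V\propto Ts\,\rho$. With the boundary metric normalized as in (1.4), we conclude that up to bounded factors

$$T\sim e^{-3\nu\Delta},\qquad s\sim e^{-2\nu\Delta}.$$

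Including $\Delta$ as a third coordinate in the Poincaré–Miranda argument shows that every sufficiently small $T$ is attained. Eliminating $\Delta$ gives $c_1T^{2/3}\le s\le c_2T^{2/3}$.

## References

[1] D. Gioev and I. Klich, quant-ph/0504151; M. M. Wolf, quant-ph/0503219.

[2] S. Ryu and T. Takayanagi, hep-th/0603001.

[3] N. Ogawa, T. Takayanagi and T. Ugajin, arXiv:1111.1023.

[4] L. Huijse, S. Sachdev and B. Swingle, arXiv:1112.0573.

[5] E. Shaghoulian, *Holographic Entanglement Entropy and Fermi Surfaces*, arXiv:1112.2702.

[6] M. A. Metlitski and S. Sachdev, arXiv:1001.1153.

[7] Y. Lei and S. F. Ross, arXiv:1310.5878.

[8] K. Copsey and R. Mann, arXiv:1210.1231.

[9] K. Narayan, arXiv:1202.5935.

[10] S. A. Hartnoll and E. Shaghoulian, arXiv:1203.4236.

[11] A. Buchel and J. T. Liu, hep-th/0608002; J. P. Gauntlett and O. Varela, arXiv:0707.2315.

[12] A. Donos and S. A. Hartnoll, arXiv:1212.2998.

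[13] A. Donos and J. P. Gauntlett, arXiv:1204.1734.

[14] N. Iizuka, S. Kachru, N. Kundu, P. Narayan, N. Sircar and S. P. Trivedi, arXiv:1201.4861; A. Donos, B. Goutéraux and E. Kiritsis, arXiv:1406.6351.

[15] D. V. Else, R. Thorngren and T. Senthil, arXiv:2007.07896.

[16] R. Ma and C. Wang, arXiv:2110.09492.

[17] D. V. Else, arXiv:2307.02526.

[18] E. D'Hoker and P. Kraus, arXiv:0908.3875.

[19] B. Swingle, arXiv:1003.2434.

[20] V. E. Hubeny, M. Rangamani and T. Takayanagi, arXiv:0705.0016; A. C. Wall, arXiv:1211.3494.

[21] B. Swingle, arXiv:0908.1724.

[22] S. S. Gubser, hep-th/0002160.

[23] A. Almuhairi and J. Polchinski, arXiv:1108.1213; A. Donos, J. P. Gauntlett and C. Pantelidou, arXiv:1112.4195.

[24] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems*, Springer (1982), Chapter 2.
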